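\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GT}{\mathbb{GT}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\p}{\mathfrak p}
\newcommand{\cov}{\mathfrak{cov}}
\newcommand{\mon}{\mathsf m}

\title[A short proof of the Bufetov--Gorin theorem]
{A short proof of the Bufetov--Gorin theorem on Schur generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

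\begin{abstract}
Bufetov and Gorin proved that random signatures of $U(N)$ satisfy the Law of Large Numbers and the Central Limit Theorem for global fluctuations exactly when the derivatives at the identity of the logarithm of their Schur generating function have prescribed asymptotics. We give a short self-contained proof of both implications and of the formulas for the limiting moments and covariances.

The proof rests on one residue formula, which shows that the operators computing the moments converge, after conjugation and centering, to operators of first order. The same argument handles non-Gaussian limits and several signatures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General theorem}

The irreducible characters of the unitary group $U(N)$ are the Schur Laurent polynomials
$$
 s_\lambda(x_1,\dots,x_N)=\frac{\det\bigl[x_i^{\lambda_j+N-j}\bigr]_{i,j=1}^N}{V(x)},
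 \qquad V(x)=\prod_{i<j}(x_i-x_j),
$$
indexed by \emph{signatures}, that is, by integer vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$. Averaging the normalized characters against a probability measure $\rho$ on signatures produces its \emph{Schur generating function}
\begin{equation}\label{eq_SGF}
 S_\rho(x_1,\dots,x_N)=\sum_\lambda\rho(\lambda)\,\frac{s_\lambda(x_1,\dots,x_N)}{s_\lambda(1^N)},
 \qquad 1^N=(1,\dots,1).
\end{equation}
For $N=1$ this is the characteristic function of a random integer, and the derivatives of $\ln S_\rho$ at the identity carry the same information as the cumulants.

Bufetov and Gorin \cite{BG15,BG18,BG19} found a version of the last statement for $N\to\infty$. The role of the random integer is taken by the moments
\begin{equation}\label{eq_moments}
 p_k^N=\sum_{i=1}^N\left(\frac{\lambda_i+N-i}{N}\right)^k,\qquad k=1,2,\dots.
\end{equation}
The main theorem of \cite{BG19}, restated below as Theorem \ref{Theorem_main}, says that these moments satisfy the Law of Large Numbers (LLN) and the Central Limit Theorem (CLT) if and only if the suitably normalized derivatives of $\ln S_\rho$ at $1^N$ converge, with zero limits for those involving three or more variables. It also expresses one set of limits through the other. In \cite{BG19}, and later in \cite{BGG}, this equivalence is what carries a CLT from one section of a random tiling to the whole domain.

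The purpose of this note is to prove the theorem briefly and in its original generality. We use no results from the articles just cited. The tools are basic facts about symmetric polynomials, the residue theorem, and the formula for the exponential of a sum of two operators with scalar commutator.

\subsection{Methodology and organization}

As in \cite{BG15,BG18,BG19}, we compute joint moments of \eqref{eq_moments} by applying to $S_\rho$ differential operators which are diagonal on Schur functions. In the variables $x_i$ these operators have denominators $x_i-x_j$, and much of the original proof is spent on removing the denominators from products of operators and on estimating the resulting terms. We never expand such a product.

Instead, we take the power sums $q_j=\sum_i(x_i-1)^j$ as coordinates. In them the generating series of all the operators is a single residue. We then divide $S_\rho$ by a factor $\exp(N\sum_j a_jq_j)$, which accounts for the LLN. Two terms of the Taylor expansion of the residue in $1/N$ show that the $k$th operator becomes
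$$
 N\cdot\mathrm{const}+L_k+O(N^{-1}),
$$
where $L_k$ is a linear combination of $1$, the $q_j$, and the $\partial/\partial q_j$.

As a result, the centered joint moments are obtained from the Taylor coefficients of the renormalized $S_\rho$ by a linear map, and this map has a limit. The limit is a triangular change of variables followed by multiplication by a Gaussian factor. It is invertible, which gives both implications at once. It also preserves Gaussianity in both directions, so no estimates of higher cumulants are needed.

Section \ref{Section_one} carries this out. Its central statement, Theorem \ref{Theorem_continuity}, does not assume that the limit is Gaussian. Section \ref{Section_multi} derives the version for several signatures in the same way. We do not revisit the multilevel extension or the applications given in \cite{BG19}.

\subsection{Related articles}

One implication of Theorem \ref{Theorem_main} was proved in \cite{BG15} for the LLN and in \cite{BG18} for the CLT. The converse in \cite{BG19} relies on that implication and on an induction over the order of the derivative. The idea of inverting a square, asymptotically triangular linear system comes from \cite{BG19}.

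The closest work to ours is that of Huang \cite{H}, who obtained a second proof, for signatures with non-negative parts, together with an extension to Jack polynomials. He also uses power sums as coordinates, and his hypotheses can be read as conditions on derivatives in our $q_j$. His proof takes as an input the diagonalization of the Nazarov--Sklyanin operators \cite{NS}, and it passes from empirical measures to Perelomov--Popov measures and back. Neither step is needed here. Other operator approaches include that of Cuenca and Do{\l}\k{e}ga \cite{CD} to the LLN for Jack generating functions and that of Xu \cite{X} to the CLT for continuous particle systems.

Two further ingredients of our proof have a long history. The residue formula of Section \ref{Section_residue} is the free field form of Macdonald's first difference operator \cite[Chapter VI]{Mac} in the Schur case, see \cite{AMOS,Sh}, except that we expand it at $x_i=1$ rather than at $x_i=0$. Contour integrals for such operators are a standard tool for Macdonald processes \cite{BC}, and Ahn \cite{A} applied them to Schur generating functions in order to study edge limits. Conjugating by an exponential and keeping the linear part of an operator is the coherent state method of semiclassical analysis, see Hepp \cite{Hepp}. Moll \cite{Moll} used it to obtain limit shapes and Gaussian fluctuations for Jack measures. Our contribution is to combine these ideas at the point $1^N$, where they give the whole equivalence.

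\section{One--dimensional theorem}\label{Section_one}

\subsection{Formulation}

Write $\GT_N$ for the set of signatures with $N$ parts. A probability measure $\rho$ on $\GT_N$ is \emph{smooth} if $\sum_\lambda\rho(\lambda)r^{|\lambda_1|+\dots+|\lambda_N|}<\infty$ for some $r>1$. In this case $S_\rho$ is holomorphic near $1^N$, see Lemma \ref{Lemma_eigen}, and $S_\rho(1^N)=1$.

Throughout this section $\rho_N$, $N=1,2,\dots$, is a smooth measure on $\GT_N$, and $p_k^N$ is given by \eqref{eq_moments} with $\lambda$ distributed according to $\rho_N$. We write $\partial_i=\partial/\partial x_i$, and $[z^n]$ extracts the coefficient of $z^n$. The next two definitions are those of \cite{BG19}.

\begin{definition}\label{Def_CLT}
The measures $\rho_N$ \emph{satisfy a CLT} if, as $N\to\infty$,
\begin{enumerate}[label=(\Alph*)]
\item $\frac1N\E p_k^N$ has a finite limit $\p(k)$ for all $k\ge1$;
\item $\mathrm{Cov}(p_k^N,p_m^N)$ has a finite limit $\cov(k,m)$ for all $k,m\ge1$;
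\item every joint cumulant of order at least $3$ of $p_1^N,p_2^N,\dots$ tends to $0$.
\end{enumerate}
\end{definition}

\begin{definition}\label{Def_appropriate}
The measures $\rho_N$ are \emph{CLT--appropriate} if, as $N\to\infty$, the derivatives of $\ln S_{\rho_N}$ at $1^N$ behave as follows:
\begin{enumerate}
\item $\frac1N\partial_i^k\ln S_{\rho_N}$ has a finite limit $\bc_k$ for all $k\ge1$;
\item $\partial_i^k\partial_j^m\ln S_{\rho_N}$, $i\ne j$, has a finite limit $\bd_{k,m}$ for all $k,m\ge1$;\footnote{The arXiv text of \cite{BG19} prints $k\ne m$ in place of $i\ne j$. This is a misprint, since the covariance formula involves $\bd_{k,k}$.}
\item every derivative involving at least three distinct variables tends to $0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Bufetov--Gorin]\label{Theorem_main}
The measures $\rho_N$ satisfy a CLT if and only if they are CLT--appropriate. In this case $\p(k)$ and $\cov(k,m)$ are the following polynomials in the numbers $\bc_i$ and $\bd_{i,j}$:
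\begin{align}
 \p(k)&=[z^{-1}]\,\frac{f(z)^{k+1}}{(k+1)(1+z)},\qquad
 f(z)=(1+z)\Biggl(\frac1z+\sum_{j\ge1}\frac{\bc_jz^{j-1}}{(j-1)!}\Biggr),\label{eq_LLN}\\
 \cov(k,m)&=[z^{-1}w^{-1}]\,f(z)^kf(w)^m
 \Biggl(\,\sum_{j\ge1}\frac{jz^{j-1}}{w^{j+1}}+\sum_{i,j\ge1}\frac{\bd_{i,j}z^{i-1}w^{j-1}}{(i-1)!\,(j-1)!}\Biggr).\label{eq_cov}
\end{align}
\end{theorem}

All series here are formal, and the first sum in \eqref{eq_cov} equals $\bigl(\sum_{j\ge0}z^j/w^{j+1}\bigr)^2$. We reduce the theorem to a statement about power series, which is formulated in Section \ref{Section_continuity} and proved in Sections \ref{Section_residue} and \ref{Section_expansion}. The proof is completed in Section \ref{Section_proof}.

\subsection{A continuity theorem}\label{Section_continuity}

Let $\Lambda=\R[[q_1,q_2,\dots]]$ with $\deg q_j=j$. Its monomials $q_\mu=q_{\mu_1}q_{\mu_2}\cdots$ are indexed by partitions $\mu$, and there are finitely many of each degree. We use the same conventions for $\R[[t_1,t_2,\dots]]$. Limits of series and of sequences are always taken coefficientwise. In this sense $\exp$ and $\ln$ are continuous on series with constant terms $0$ and $1$, respectively.

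Put $y_i=x_i-1$ and let $\pi_N$ be the substitution $q_j\mapsto y_1^j+\dots+y_N^j$. It identifies $\R[[q_1,\dots,q_N]]$ with the symmetric power series in $y_1,\dots,y_N$, see \cite[Section I.2]{Mac}. Hence there is a unique $\mathcal S_N\in\R[[q_1,\dots,q_N]]\subset\Lambda$ such that $\pi_N\mathcal S_N$ is the Taylor series of $S_{\rho_N}$ at $1^N$.

For a real sequence $\ba=(a_1,a_2,\dots)$ define
$$
 f_\ba(z)=(1+z)\Bigl(\frac1z+\sum_{j\ge1}ja_jz^{j-1}\Bigr),\qquad
 P_k(\ba)=[z^{-1}]\,\frac{f_\ba(z)^{k+1}}{(k+1)(1+z)}.
$$
When $a_j=\bc_j/j!$, these are the two expressions in \eqref{eq_LLN}. Given one such sequence $\ba^N$ for each $N$, we renormalize the Schur generating function and the generating series of joint moments by setting
\begin{equation}\label{eq_RZ}
 R_N=\exp\Bigl(-N\sum_{j\ge1}a_j^Nq_j\Bigr)\,\mathcal S_N,\qquad
 Z_N=\E\exp\Bigl(\sum_{k\ge1}t_k\bigl(p_k^N-NP_k(\ba^N)\bigr)\Bigr).
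\end{equation}
Here $Z_N$ is a formal series in $t_1,t_2,\dots$, and $\ln Z_N$ is the generating series of the joint cumulants of the variables $p_k^N-NP_k(\ba^N)$.

\begin{theorem}\label{Theorem_continuity}
Suppose that $\ba^N\to\ba$. Then $R_N$ converges if and only if $Z_N$ converges. The limits $R$ and $Z$ are related by
\begin{equation}\label{eq_limit}
 \ln Z=\gamma+\frac12\sum_{j\ge1}u_jv_j+\ln R(u_1,u_2,\dots),
\end{equation}
where $\gamma$, $u_j$, $v_j$ are the linear forms in $t_1,t_2,\dots$ given by
$$
 \gamma=-\frac12\sum_{k\ge1}t_k\,[z^{-1}]\frac{f_\ba^k}{1+z},\qquad
 u_j=j\sum_{k\ge1}t_k\,[z^{-j}]f_\ba^k,\qquad
 v_j=\sum_{k\ge1}t_k\,[z^j]f_\ba^k.
$$
\end{theorem}

Since $f_\ba^k=z^{-k}(1+O(z))$, we have
\begin{equation}\label{eq_triangular}
 u_j=jt_j+(\text{a linear form in }t_{j+1},t_{j+2},\dots).
\end{equation}
In particular, each coefficient of the right-hand side of \eqref{eq_limit} is a finite sum.

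\subsection{Differential operators as a residue}\label{Section_residue}

For $k\ge0$ consider the operator
$$
 \D_k=V^{-1}\sum_{i=1}^N\Bigl(\frac{x_i\partial_i}{N}\Bigr)^kV.
$$
We have $V(x)=V(y)$, and every skew-symmetric series is divisible by $V$. Hence $\D_k$ acts on symmetric power series in $y$, and it lowers degrees by at most $k$.

\begin{lemma}\label{Lemma_eigen}
The function $S_{\rho_N}$ is holomorphic near $1^N$, and
$$
 \E\bigl[p_{k_1}^N\cdots p_{k_n}^N\bigr]=\D_{k_1}\cdots\D_{k_n}S_{\rho_N}\big|_{y=0}.
$$
\end{lemma}

\begin{proof}
The coefficients of $s_\lambda$ are non-negative, and all the exponents in its monomials lie between $\lambda_N$ and $\lambda_1$, see \cite[Section I.5]{Mac}. Therefore, for $\varepsilon>0$,
$$
 |s_\lambda(x)|\le s_\lambda(1^N)\,e^{\varepsilon N(|\lambda_1|+\dots+|\lambda_N|)}
 \qquad\text{if}\quad e^{-\varepsilon}\le|x_1|,\dots,|x_N|\le e^\varepsilon.
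$$
By smoothness, \eqref{eq_SGF} converges uniformly in a complex neighborhood of $1^N$, and it still does after its terms are multiplied by any polynomial in $\lambda$. So the operators can be applied termwise. The determinant $Vs_\lambda$ is a linear combination of the permutations of the monomial $\prod_ix_i^{\lambda_i+N-i}$, so $s_\lambda$ is an eigenfunction of $\D_k$ with eigenvalue \eqref{eq_moments}.
\end{proof}

We now write $\D_k$ in the coordinates $q_j$. Let $s$ be a new variable, and put
$$
 \tau(z)=e^{s/N}(1+z)-1,\qquad \vartheta=(1+z)\frac{d}{dz}.
$$
For a Laurent series $h(z)$, and also for $h=\ln z$, define the series in $s$
\begin{equation}\label{eq_Delta}
 \Delta h=h(\tau(z))-h(z)=\sum_{n\ge1}\frac1{n!}\Bigl(\frac{s\vartheta}{N}\Bigr)^nh .
\end{equation}
Fix a sequence $\ba$ and set $\Phi=\ln z+\sum_ja_jz^j$, so that $\vartheta\Phi=f_\ba$. Define operators $D_k^{N,\ba}$ on series $G\in\Lambda$ by
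\begin{multline}\label{eq_residue}
 \sum_{k\ge0}\frac{s^k}{k!}D_k^{N,\ba}G=\frac1{e^{s/N}-1}\,[z^{-1}]\Biggl\{\frac{e^{N\Delta\Phi}}{1+z}\,
 \exp\Bigl(-\sum_{j\ge1}\frac{q_j}{j}\Delta(z^{-j})\Bigr)\\
 \times G\bigl(q_1+\Delta(z),\,q_2+\Delta(z^2),\dots\bigr)\Biggr\}.
\end{multline}

To see that this makes sense, give degree $1$ to both $z$ and $s$. The operator $s\vartheta$ does not lower degrees. Hence all terms of $\Delta(z^j)$, $j\in\mathbb Z$, have degree at least $j$. In particular, the substitution into $G$ is well defined, and the expression in braces is a power series in $s,q_1,q_2,\dots$ whose coefficients are Laurent series in $z$. Its residue vanishes at $s=0$, so the right-hand side of \eqref{eq_residue} is a power series in $s$.

\begin{proposition}\label{Prop_residue}
The operator $D_k^{N,\ba}$ lowers degrees by at most $k$, and for all $G\in\Lambda$
\begin{equation}\label{eq_intertwine}
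 \D_k\,\pi_N\bigl(e^{N\sum_ja_jq_j}G\bigr)=\pi_N\bigl(e^{N\sum_ja_jq_j}D_k^{N,\ba}G\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The terms of $sf_\ba$ have non-negative degrees, and by \eqref{eq_Delta} so do the terms of $N\Delta\Phi$. The same holds for $q_j\Delta(z^{-j})$. Thus, if all terms of $G$ have degree at least $d$, then so do all terms in the braces. Taking $[z^{-1}]$ raises the degree by $1$, the prefactor lowers it by at most $1$, and taking $[s^k]$ lowers it by $k$. This proves the first claim.

The substitution $q_j\mapsto q_j+\Delta(z^j)$ multiplies $e^{N\sum a_jq_j}$ by $e^{N\sum a_j\Delta(z^j)}$. Hence
$$
 D_k^{N,0}\bigl(e^{N\sum a_jq_j}G\bigr)=e^{N\sum a_jq_j}D_k^{N,\ba}G,
$$
and it is enough to prove \eqref{eq_intertwine} for $\ba=0$. Both sides then lower degrees by at most $k$, so we may also assume that $G$ is a polynomial.

Take distinct $y_i$ with $|y_i|<1/4$, take small $s\ne0$, and let $q_j=\sum_iy_i^j$. The operator $\exp(sx_i\partial_i/N)$ replaces $y_i$ by $\tau(y_i)$. Therefore
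\begin{align*}
 \sum_{k\ge0}\frac{s^k}{k!}\D_k\pi_NG
 &=\sum_{i=1}^N\,\prod_{l\ne i}\frac{\tau(y_i)-y_l}{y_i-y_l}\;
 G\bigl(q_1+\tau(y_i)-y_i,\ q_2+\tau(y_i)^2-y_i^2,\dots\bigr)\\
 &=\frac1{e^{s/N}-1}\oint_{|z|=1/2}\,\prod_{l=1}^N\frac{\tau(z)-y_l}{z-y_l}\;
 G\bigl(q_1+\Delta(z),\dots\bigr)\,\frac{dz}{2\pi\mathbf i\,(1+z)}.
\end{align*}
The second equality is the residue theorem, because $\tau(y_i)-y_i=(e^{s/N}-1)(1+y_i)$. On the contour,
$$
 \prod_{l=1}^N\frac{\tau(z)-y_l}{z-y_l}
 =\Bigl(\frac{\tau(z)}{z}\Bigr)^N\prod_{l=1}^N\frac{1-y_l/\tau(z)}{1-y_l/z}
 =\exp\Bigl(N\Delta(\ln z)-\sum_{j\ge1}\frac{q_j}{j}\Delta(z^{-j})\Bigr).
$$
Each Taylor coefficient of the integrand in $s,y_1,\dots,y_N$ is a rational function of $z$ with poles only at $0$ and $-1$. So the integral extracts $[z^{-1}]$, and we obtain the image of \eqref{eq_residue} under $\pi_N$.
\end{proof}

\subsection{Expansion of the operators}\label{Section_expansion}

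Introduce the first order operators
$$
 J(z)=\sum_{j\ge1}\Bigl(jz^{j-1}\frac{\partial}{\partial q_j}+z^{-j-1}q_j\Bigr),\qquad
 L_k^\ba=[z^{-1}]\,f_\ba(z)^k\Bigl(J(z)-\frac1{2(1+z)}\Bigr).
$$
By the \emph{entries} of an operator on $\Lambda$ we mean its matrix elements with respect to the monomials $q_\mu$.

\begin{proposition}\label{Prop_expansion}
If $\ba^N\to\ba$, then $D_k^{N,\ba^N}-NP_k(\ba^N)\to L_k^\ba$ entrywise.
\end{proposition}

\begin{proof}
Let $G$ be a monomial, and write \eqref{eq_residue} for the sequence $\ba^N$, with $f=f_{\ba^N}$. By \eqref{eq_Delta} we have $\Delta(z^j)=\frac sN(1+z)jz^{j-1}+O(N^{-2})$ for $j\in\mathbb Z$, and
\begin{align*}
 \frac1{e^{s/N}-1}&=\frac Ns\Bigl(1-\frac s{2N}+O(N^{-2})\Bigr),\\
 e^{N\Delta\Phi}&=e^{sf}\Bigl(1+\frac{s^2}{2N}(1+z)f'+O(N^{-2})\Bigr),\\
 e^{-\sum_j\frac{q_j}j\Delta(z^{-j})}\,G\bigl(q_1+\Delta(z),\dots\bigr)&=G+\frac sN(1+z)J(z)G+O(N^{-2}).
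\end{align*}
The error terms are understood coefficientwise: each of their coefficients is $N^{-2}$ times a fixed polynomial in $1/N$ and finitely many of the bounded quantities $a_j^N$. Multiplying, we get
$$
 \sum_{k\ge0}\frac{s^k}{k!}D_k^{N,\ba^N}G
 =[z^{-1}]\,e^{sf}\Bigl(\frac N{s(1+z)}+J(z)-\frac1{2(1+z)}+\frac s2f'\Bigr)G+O(N^{-1}).
$$
The last term in parentheses contributes nothing, since $sf'e^{sf}$ is a derivative in $z$. The coefficient of $s^k/k!$ now gives
$D_k^{N,\ba^N}G=NP_k(\ba^N)G+L_k^{\ba^N}G+O(N^{-1})$. Finally, the entries of $L_k^{\ba}$ are polynomials in finitely many $a_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_continuity}]
Define linear maps from $\Lambda$ to $\R[[t_1,t_2,\dots]]$ by
$$
 \M_NG=\exp\Bigl(\sum_{k\ge1}t_k\bigl(D_k^{N,\ba^N}-NP_k(\ba^N)\bigr)\Bigr)G\,\Big|_{q=0},\qquad
 \M G=\exp\Bigl(\sum_{k\ge1}t_kL_k^\ba\Bigr)G\,\Big|_{q=0}.
$$
Iterating \eqref{eq_intertwine} and taking constant terms, we see from Lemma \ref{Lemma_eigen} that
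$\E[p_{k_1}^N\cdots p_{k_n}^N]$ is the constant term of $D_{k_1}^{N,\ba^N}\cdots D_{k_n}^{N,\ba^N}R_N$. Hence
\begin{equation}\label{eq_system}
 Z_N=\M_NR_N.
\end{equation}

The map $\M$ can be computed. We have $\sum_kt_kL_k^\ba=\gamma+X+Y$, where $X=\sum_ju_j\,\partial/\partial q_j$ and $Y=\sum_jv_jq_j$. The commutator $[X,Y]=\sum_ju_jv_j$ commutes with $X$ and $Y$, so $e^{X+Y}=e^{[X,Y]/2}e^Ye^X$. The operator $e^X$ shifts each $q_j$ by $u_j$, and $e^Y$ equals $1$ at $q=0$. Thus
\begin{equation}\label{eq_M}
 \M G=\exp\Bigl(\gamma+\frac12\sum_{j\ge1}u_jv_j\Bigr)\,G(u_1,u_2,\dots).
\end{equation}

Fix $n$. The operator next to $t_k$ lowers degrees by at most $k$. So the terms of degree at most $n$ in $\M_NG$ and $\M G$ depend only on the terms of degree at most $n$ in $G$. This dependence is given by square matrices $\M_N^{(n)}$ and $\M^{(n)}$, indexed by the partitions of size at most $n$. Their elements are fixed polynomials in finitely many entries of the operators, so $\M_N^{(n)}\to\M^{(n)}$ by Proposition \ref{Prop_expansion}. By \eqref{eq_M} and \eqref{eq_triangular},
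$$
 \M q_\mu=(\mu_1\mu_2\cdots)\,t_\mu+(\text{terms of higher degree}),
$$
so $\M^{(n)}$ is triangular and invertible. Consequently $\M_N^{(n)}$ is invertible for large $N$, and the inverses converge as well. By \eqref{eq_system}, the terms of degree at most $n$ converge in $Z_N$ if and only if they converge in $R_N$. Since $n$ is arbitrary, the first claim follows. The limits satisfy $Z=\M R$, which is \eqref{eq_limit}.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem_main}}\label{Section_proof}

Call a series in the $q_j$, or in the $t_k$, \emph{quadratic} if each of its monomials is a product of one or two variables. It remains to restate the two definitions in these terms.

\begin{lemma}\label{Lemma_CLT}
The measures $\rho_N$ satisfy a CLT if and only if there are convergent sequences $\ba^N\to\ba$ for which $\ln Z_N$ has a quadratic limit $\ln Z$. For any such choice, $\p(k)=P_k(\ba)$ and $\cov(k,m)=\partial^2\ln Z/\partial t_k\partial t_m$.
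\end{lemma}

\begin{proof}
Cumulants of order at least $2$ are not affected by deterministic shifts. So $\ln Z_N$ has a quadratic limit exactly when (B) and (C) hold and all the differences $\E p_k^N-NP_k(\ba^N)$ converge. This gives the ``if'' part and the formulas. For the converse, note that
$$
 P_k(\ba)=\frac1{k+1}[z^k]\,(1+z)^k\Bigl(1+\sum_{j\ge1}ja_jz^j\Bigr)^{k+1}
 =ka_k+(\text{a polynomial in }a_1,\dots,a_{k-1}).
$$
Hence the equations $P_k(\ba^N)=\frac1N\E p_k^N$, $k\ge1$, can be solved successively, and by (A) the solutions $\ba^N$ converge. For this choice the above differences vanish.
\end{proof}

\begin{lemma}\label{Lemma_appropriate}
The measures $\rho_N$ are CLT--appropriate if and only if there are convergent sequences $\ba^N\to\ba$ for which $\ln R_N$ has a quadratic limit $\ln R$. For any such choice, $\bc_j=j!\,a_j$ and $\bd_{i,j}=i!\,j!\,\partial^2\ln R/\partial q_i\partial q_j$.
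\end{lemma}

\begin{proof}
Let $\mon_\mu\in\Lambda$ be the monomial symmetric functions, written through the power sums $q_j$. In each degree they form a basis independent of $N$, so convergence can be tested in this basis. For $N\ge|\mu|$, the coefficient of $\mon_\mu$ in $\ln\mathcal S_N$ is the coefficient of $y_1^{\mu_1}y_2^{\mu_2}\cdots$ in $\pi_N\ln\mathcal S_N$, namely
$$
 \frac{\partial_1^{\mu_1}\partial_2^{\mu_2}\cdots}{\mu_1!\,\mu_2!\cdots}\,\ln S_{\rho_N}\Big|_{x=1^N}.
$$
We have $q_j=\mon_{(j)}$ and $q_iq_j=\mon_{(i+j)}+(1+\delta_{ij})\mon_{(i,j)}$. This has two consequences. First, $\ln R_N$ is obtained from $\ln\mathcal S_N$ by subtracting $Na_j^N$ from the coefficient of each $\mon_{(j)}$. Second, a series $Q$ is quadratic exactly when it involves only those $\mon_\mu$ for which $\mu$ has one or two parts, and then its coefficient of $\mon_{(i,j)}$ is $\partial^2Q/\partial q_i\partial q_j$.

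So $\ln R_N$ has a quadratic limit exactly when (2) and (3) hold and all the differences $\frac1{j!}\partial_1^j\ln S_{\rho_N}|_{x=1^N}-Na_j^N$ converge. This gives the ``if'' part and the formulas. For the converse, choose $\ba^N$ so that these differences vanish. It converges by (1).
\end{proof}

The substitution $q_j\mapsto u_j$ preserves the number of variables in a monomial, and it is injective by \eqref{eq_triangular}. Hence, in \eqref{eq_limit}, $\ln Z$ is quadratic if and only if $\ln R$ is. By Theorem \ref{Theorem_continuity}, the conditions in Lemmas \ref{Lemma_CLT} and \ref{Lemma_appropriate} are therefore equivalent, with the same $\ba^N$. This proves the first claim of Theorem \ref{Theorem_main}. It also proves \eqref{eq_LLN}, since $a_j=\bc_j/j!$ gives $f_\ba=f$.

For the covariance we differentiate \eqref{eq_limit} in $t_k$ and $t_m$:
$$
 \cov(k,m)=\frac{C_{km}+C_{mk}}2+\sum_{i,j\ge1}\frac{\bd_{i,j}}{(i-1)!\,(j-1)!}\,\bigl([z^{-i}]f^k\bigr)\bigl([z^{-j}]f^m\bigr),
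$$
where $C_{km}=\sum_{j\ge1}j\bigl([z^{-j}]f^k\bigr)\bigl([z^j]f^m\bigr)$. These numbers are symmetric in $k$ and $m$, because
$$
 C_{km}-C_{mk}=[z^{-1}]\,f^k\,(f^m)'=\frac m{k+m}\,[z^{-1}]\,(f^{k+m})'=0.
$$
Replacing $\frac12(C_{km}+C_{mk})$ by $C_{km}$, we obtain \eqref{eq_cov}. All the sums are finite, since $f^k$ has a pole of order $k$, so both formulas are polynomial. Theorem \ref{Theorem_main} is proved. \qed

\begin{remark}
Here is a non-Gaussian instance of Theorem \ref{Theorem_continuity}. Let $\lambda=(\eta,\dots,\eta)$, where $\eta$ is a fixed bounded random integer, and take $\ba^N=0$. Then $R=\E\exp\bigl(\eta\sum_j(-1)^{j-1}q_j/j\bigr)$ and $f_\ba=1+1/z$. Formula \eqref{eq_limit} becomes $Z=\E\exp\bigl((\eta-\frac12)\sum_kt_k\bigr)$, in agreement with the elementary expansion $p_k^N=\frac N{k+1}+\eta-\frac12+O(N^{-1})$.
\end{remark}

\section{Multi-dimensional CLT}\label{Section_multi}

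\subsection{Formulation}

Fix $H\ge1$, and let $N_1,\dots,N_H$ tend to infinity together with a parameter $L$. Let $\rho_L$ be the law of a random element $(\lambda^1,\dots,\lambda^H)$ of $\prod_h\GT_{N_h}$. We assume that $\rho_L$ is smooth, which now means that the law of each $\lambda^h$ is smooth. Put
$$
 S_{\rho_L}=\E\prod_{h=1}^H\frac{s_{\lambda^h}(x_1^h,\dots,x_{N_h}^h)}{s_{\lambda^h}(1^{N_h})},\qquad
 p_{k,h}^L=\sum_{i=1}^{N_h}\left(\frac{\lambda_i^h+N_h-i}{N_h}\right)^k.
$$
The measures $\rho_L$ \emph{satisfy a CLT} if, as $L\to\infty$,
$$
 \frac1{N_h}\E p_{k,h}^L\to\p(k,h),\qquad \mathrm{Cov}(p_{k,h}^L,p_{m,g}^L)\to\cov(k,h;m,g),
$$
and all joint cumulants of order at least $3$ tend to $0$. They are \emph{CLT--appropriate} if, at the point where all the variables equal $1$, for $(i,h)\ne(j,g)$,
$$
 \frac1{N_h}\Bigl(\frac\partial{\partial x_i^h}\Bigr)^k\ln S_{\rho_L}\to\bc_{k,h},\qquad
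 \Bigl(\frac\partial{\partial x_i^h}\Bigr)^k\Bigl(\frac\partial{\partial x_j^g}\Bigr)^m\ln S_{\rho_L}\to\bd_{k,h;m,g},
$$
and all derivatives of $\ln S_{\rho_L}$ involving at least three distinct variables tend to $0$. The next theorem is proved in \cite[Section 3]{BG19} under the assumption that each $N_h/L$ has a positive limit. We do not need this assumption.

\begin{theorem}\label{Theorem_multi}
The measures $\rho_L$ satisfy a CLT if and only if they are CLT--appropriate. In this case, let $f_h$ be the series $f$ of \eqref{eq_LLN} built from the numbers $\bc_{j,h}$. Then $\p(k,h)$ is given by \eqref{eq_LLN} with $f=f_h$, and
$$
 \cov(k,h;m,g)=[z^{-1}w^{-1}]\,f_h(z)^kf_g(w)^m
 \Biggl(\delta_{hg}\sum_{j\ge1}\frac{jz^{j-1}}{w^{j+1}}+\sum_{i,j\ge1}\frac{\bd_{i,h;j,g}z^{i-1}w^{j-1}}{(i-1)!\,(j-1)!}\Biggr).
$$
\end{theorem}

\subsection{Proof of Theorem \ref{Theorem_multi}}

Use one family of variables $q_{j,h}$, $t_{k,h}$ and one convergent sequence $\ba_h^L\to\ba_h$ for each $h$. Write the Taylor series of $S_{\rho_L}$ as a series $\mathcal S_L$ in the $q_{j,h}$, and replace \eqref{eq_RZ} by
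$$
 R_L=\exp\Bigl(-\sum_{j,h}N_ha_{j,h}^Lq_{j,h}\Bigr)\mathcal S_L,\qquad
 Z_L=\E\exp\Bigl(\sum_{k,h}t_{k,h}\bigl(p_{k,h}^L-N_hP_k(\ba_h^L)\bigr)\Bigr).
$$
By H\"older's inequality, $\sum_{h,i}|\lambda_i^h|$ has a finite exponential moment. So Lemma \ref{Lemma_eigen} holds, with $p_{k,h}^L$ computed by the operator $\D_k$ in the $h$th family of variables. Propositions \ref{Prop_residue} and \ref{Prop_expansion} apply to this operator with $N=N_h$, coefficientwise in the other families. The limiting operators for different $h$ commute, so \eqref{eq_M} becomes
$$
 \M G=\exp\Bigl(\sum_h\gamma_h+\frac12\sum_{j,h}u_{j,h}v_{j,h}\Bigr)\,G\big|_{q_{j,h}=u_{j,h}},
$$
where $\gamma_h$, $u_{j,h}$, $v_{j,h}$ are built from $f_{\ba_h}$ and the $t_{k,h}$. The truncations of $\M$ are again triangular and invertible. Hence $R_L$ converges if and only if $Z_L$ does, and then $Z=\M R$.

Lemma \ref{Lemma_CLT} carries over by solving for each $\ba_h^L$ separately. In Lemma \ref{Lemma_appropriate} we use the basis of products $\prod_h\mon_{\mu^h}$, with the $h$th factor in the $h$th family, and count the total number of parts of $\mu^1,\dots,\mu^H$. The only new quadratic monomials are $q_{i,h}q_{j,g}$ with $h\ne g$, and these are themselves basis elements with two parts. The equivalence and the formulas now follow as in Section \ref{Section_proof}. The factor $\delta_{hg}$ appears because $\sum_{j,h}u_{j,h}v_{j,h}$ does not mix different families. \qed

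\end{document}
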